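\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Cd}{{\mathcal K}^d_0}
\newcommand{\Lat}{{\mathcal L}^d}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lin}{lin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Successive Minima and Parity Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henk showed that the discrete version of Minkowski's second theorem
conjectured by Betke, Henk and Wills holds in dimension $d$ up to the
factor $2^{d-1}$. We obtain his theorem from a single induction, in
which lattice points are sorted by parity. The proof needs neither a
lattice basis nor a sublattice adapted to the successive minima, and it
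makes no use of volume.
\end{abstract}

\maketitle

\section{Introduction}

Counting the lattice points of a convex body by means of congruences is
as old as the geometry of numbers. {\sc Minkowski} \cite{Min} observed
that if a $0$-symmetric convex body in $\R^d$ has no interior lattice
point besides the origin, then its lattice points are pairwise
incongruent modulo $3$, so that there are at most $3^d$ of them. For
larger bodies one looks for bounds in terms of the successive minima.

Let $\Cd$ be the family of compact convex sets $K=-K$ in $\R^d$ having
interior points, and let $\Lat$ be the family of lattices of rank $d$ in
$\R^d$. We write $\lin S$ for the linear hull of a set $S$, and
$\lfloor x\rfloor$ for the largest integer not exceeding $x$.

\begin{definition}\label{def:minima}
The {\em successive minima} of $K\in\Cd$ with respect to
$\Lambda\in\Lat$ are the numbers $\lambda_1\leq\dots\leq\lambda_d$ given
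by
\[
 \lambda_i=\lambda_i(K,\Lambda)
 =\min\{\lambda>0:\dim\lin(\lambda K\cap\Lambda)\geq i\}.
\]
\end{definition}

According to Minkowski's second theorem, $\vol(K)/\det\Lambda$ is at
most $\prod_{i=1}^d 2/\lambda_i$. {\sc Betke, Henk \& Wills} \cite{BHW}
proposed the following discrete counterpart.

\begin{conjecture}[Betke, Henk, Wills]\label{conj:bhw}
For all $K\in\Cd$ and $\Lambda\in\Lat$,
\[
 \#(K\cap\Lambda)\leq
 \prod_{i=1}^d\left\lfloor\frac{2}{\lambda_i}+1\right\rfloor .
\]
\end{conjecture}

They settled the planar case, and they extended Minkowski's congruence
argument to
\begin{equation}\label{eq:first}
 \#(K\cap\Lambda)\leq\left\lfloor\frac{2}{\lambda_1}+1\right\rfloor^d .
\end{equation}
They also obtained the conjectured bound with an extra factor of about
$d!$. {\sc Henk} \cite[Theorem 1.5]{Hen} reduced this factor to an
exponential one.

\begin{theorem}[Henk]\label{thm:main}
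For $d\geq 2$ and all $K\in\Cd$ and $\Lambda\in\Lat$,
\[
 \#(K\cap\Lambda)<2^{d-1}
 \prod_{i=1}^d\left\lfloor\frac{2}{\lambda_i}+1\right\rfloor .
\]
\end{theorem}

Henk's proof rests on the construction of a sublattice. He picks vectors
attaining the minima and passes to a lattice basis $e^1,\dots,e^d$
adapted to the flag of subspaces they span. He then determines,
recursively, integers $n_d\mid n_{d-1}\mid\dots\mid n_1$ close to the
factors of the product, and he verifies in coordinates that the lattice
generated by the $n_ie^i$ meets $2K$ only in the origin. The pigeonhole
principle finishes the argument.

Sharper bounds have since been found, by longer arguments.
{\sc Malikiosis} \cite{Mal10,Mal12} refined Henk's construction, lowered
the factor to $\frac4e(40/9)^{(d-1)/3}$, and proved Conjecture
\ref{conj:bhw} for $d=3$. {\sc Tointon} \cite{Toi} improved the general
bound again. He applies the squeezing lemma from the proof of
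Minkowski's second theorem by {\sc Tao \& Vu} \cite{TV} along the same
flag, and then compares volumes. The bounds $\prod_i(2/\lambda_i+d)$ of
{\sc Freyer \& Lucas} \cite{FL} and $\prod_i(2/\lambda_i+i)$ of
{\sc Wang \& Xue} \cite{WX} combine compressions of $K$ with Minkowski's
second theorem itself. For $d\geq4$ the conjecture remains open
(cf.~\cite{WX}).

The aim of this note is to show that Theorem \ref{thm:main} requires no
construction at all. Rather than looking for a sublattice which
separates the points of $K\cap\Lambda$, we estimate how many of them can
be congruent modulo $m\Lambda$, and we deduce the estimate for $m$ from
the one for $2m$. No vectors, flag or coordinates are chosen: the minima
enter only through the dimensions in Definition \ref{def:minima}.

The argument has several antecedents. The induction starts from the
observation behind \eqref{eq:first}, and taking differences within a
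residue class is also the idea of \cite[Lemma 2.1]{Hen}. The moduli
$m,2m,4m,\dots$ take over the role of Henk's chain of divisors; scales
in ratio $2$ already occur in the theorem of {\sc Rogers} and
{\sc Chabauty} on the successive minima of general sets
(cf.~\cite[Chapter VIII]{Cas}). Shrinking a body in stages, and paying
for each stage according to the rank of the remaining lattice vectors,
is a device used in Arakelov theory by {\sc Yuan \& Zhang} \cite{YZ},
with a larger error term. For further background we recommend the survey
of {\sc Aliev \& Henk} \cite{AH}.

\section{Proof of Theorem \ref{thm:main}}

Fix $K\in\Cd$ and $\Lambda\in\Lat$. We use one standard fact: a set
$Z\subset\Lambda$ with $\dim\lin Z=k$ generates a group isomorphic to
$\Z^k$, and so it meets at most $m^k$ residue classes modulo $m\Lambda$,
for every positive integer $m$. Products run over the indices
$i\in\{1,\dots,d\}$ satisfying the stated condition, and an empty
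product equals $1$.

\begin{lemma}\label{lem:class}
For every positive integer $m$ and every $a\in\Lambda$,
\[
 \#\bigl(K\cap(a+m\Lambda)\bigr)\leq
 \prod_{m\lambda_i\leq2}\frac{4}{m\lambda_i}.
\]
\end{lemma}

\begin{proof}
We may suppose that the class $a+m\Lambda$ meets $K$, and hence that
$a\in K$. Since $K-K=2K$, every point to be counted has the form
\[
 a+mz\quad\text{with}\quad z\in Z=\tfrac2mK\cap\Lambda .
\]
If $m>2/\lambda_1$, then $Z=\{0\}$ and both sides equal $1$. For the
finitely many remaining $m$ we use downward induction, so we may assume
the lemma for all classes modulo $2m\Lambda$.

By Definition \ref{def:minima}, $k=\dim\lin Z$ is the number of indices
$i$ with $m\lambda_i\leq2$. The vectors $z\in Z$ fall into at most $2^k$
classes modulo $2\Lambda$, so the points $a+mz$ fall into at most $2^k$
classes modulo $2m\Lambda$. Therefore
\[
 \#\bigl(K\cap(a+m\Lambda)\bigr)
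 \leq 2^k\prod_{m\lambda_i\leq1}\frac{2}{m\lambda_i}
 \leq 2^k\prod_{m\lambda_i\leq2}\frac{2}{m\lambda_i}
 =\prod_{m\lambda_i\leq2}\frac{4}{m\lambda_i},
\]
where the second inequality only inserts factors which are at least $1$.
\end{proof}

For $m=\lfloor2/\lambda_1+1\rfloor$ the product is empty, and summing
over all classes gives \eqref{eq:first}. To obtain Henk's theorem we
simply use the last minimum in place of the first.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $q_i=\lfloor2/\lambda_i+1\rfloor$, so that $q_i>2/\lambda_i$ and
$q_1\geq\dots\geq q_d\geq1$. Take $m=q_d$. Summing the bound of Lemma
\ref{lem:class} over the $m^d$ classes of $\Lambda$ modulo $m\Lambda$,
we get
\[
 \#(K\cap\Lambda)\leq
 \prod_{m\lambda_i\leq2}\frac{4}{\lambda_i}\;\cdot
 \prod_{m\lambda_i>2}m .
\]
In either product, the factor with index $i$ is less than $2q_i$.
Moreover $m\lambda_d>2$, so the factor with index $d$ is exactly $q_d$.
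As $d\geq2$, the right-hand side is strictly less than
$2^{d-1}q_1\cdots q_d$.
\end{proof}

We close with two remarks. First, symmetry served only to write $K-K$ as
$2K$. With $Z=\frac1m(K-K)\cap\Lambda$, both proofs therefore hold for
an arbitrary convex body, its minima being those of $\frac12(K-K)$.
Second, the constant $4$ in Lemma \ref{lem:class} cannot be lowered,
since equality holds for $K=[-1,1]^d$, $\Lambda=\Z^d$, $m=2$ and
$a=(1,\dots,1)$. The inequality of the lemma also follows from Tointon's
bound for non-symmetric bodies \cite{Toi}, applied to $K-a$ and
$m\Lambda$. The contribution of this note is its proof by parity, and
the observation that it yields Theorem \ref{thm:main} at once.

\begin{thebibliography}{BHW93}

\bibitem[AH23]{AH}
I.~Aliev and M.~Henk, \emph{Minkowski's successive minima in convex and
discrete geometry}, Commun. Math. \textbf{31} (2023), no.~2, 35--59.

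\bibitem[BHW93]{BHW}
U.~Betke, M.~Henk, and J.~M. Wills, \emph{Successive-minima-type
inequalities}, Discrete Comput. Geom. \textbf{9} (1993), 165--175.

\bibitem[Cas59]{Cas}
J.~W.~S. Cassels, \emph{An Introduction to the Geometry of Numbers},
Springer, Berlin, 1959.

\bibitem[FL22]{FL}
A.~Freyer and E.~Lucas, \emph{Interpolating between volume and lattice
point enumerator with successive minima}, Monatsh. Math. \textbf{198}
(2022), 717--740.

\bibitem[Hen02]{Hen}
M.~Henk, \emph{Successive minima and lattice points}, Rend. Circ. Mat.
Palermo (2) Suppl. \textbf{70} (2002), 377--384; arXiv:math/0204158.

\bibitem[Mal10]{Mal10}
R.-D. Malikiosis, \emph{An optimization problem related to Minkowski's
successive minima}, Discrete Comput. Geom. \textbf{43} (2010), 784--797.

\bibitem[Mal12]{Mal12}
R.-D. Malikiosis, \emph{A discrete analogue for Minkowski's second
theorem on successive minima}, Adv. Geom. \textbf{12} (2012), 365--380;
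arXiv:1001.3729.

\bibitem[Min96]{Min}
H.~Minkowski, \emph{Geometrie der Zahlen}, Teubner, Leipzig, 1896.

\bibitem[Toi24]{Toi}
M.~Tointon, \emph{New bounds in the discrete analogue of Minkowski's
second theorem}, Discrete Anal. (2024), Paper No.~7, 6~pp.;
arXiv:2303.07384.

\bibitem[TV06]{TV}
T.~Tao and V.~H. Vu, \emph{Additive Combinatorics}, Cambridge University
Press, Cambridge, 2006.

\bibitem[WX26]{WX}
J.~Wang and F.~Xue, \emph{Bounds for lattice points in terms of volume
and successive minima}, preprint, 2026, arXiv:2610.41125.

\bibitem[YZ13]{YZ}
X.~Yuan and T.~Zhang, \emph{Effective bound of linear series on
arithmetic surfaces}, Duke Math. J. \textbf{162} (2013), 1723--1770.

\end{thebibliography}

\end{document}
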